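\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{T3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\x{\times}
\def\bd{\partial}
\def\eps{\varepsilon}
\def\Diff{\mathrm{Diff}}
\def\id{\mathrm{id}}
\def\im{\operatorname{im}}
\def\Int{\operatorname{int}}
\def\PB{\mathrm{PB}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\SP{\mathcal{SP}}
\def\THy{\mathcal{TH}}
\def\LL{\widehat{\mathcal{L}}}

\title{Spaces of string links are free over a suboperad of the infection operad}
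\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budney proved that the space of nontrivial long knots is freely generated over a splicing operad by the torus knots and hyperbolic knots. Burke and Koytcheff extended splicing to a colored operad for string link infection, and showed that part of the space of 2-string links is free over its stacking suboperad. We prove the analogue of Budney's theorem for all string links, with any number of strands. These spaces are freely generated over an explicit suboperad of the infection operad by the torus knots, the hyperbolic knots, and a discrete set of prime hyperbolic string links. Along the way we describe the homotopy type of the infection operad. We also show that each path component of a space of string links is equivalent to a product of path components of the space of long knots, which solves a problem of Burke and Koytcheff.
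\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the homotopy type of spaces of string links in the 3-ball. Classical decomposition theorems build an isotopy class of knots or links out of simpler ones in an essentially unique way. The corresponding statement about a whole space of embeddings is that it is a free algebra over an operad.

Budney proved two such theorems for the space $\K$ of long knots. It is free over the little 2-cubes operad on the prime knots \cite{Cubes}. It is also free over a larger operad, which encodes splicing, on the torus knots and hyperbolic knots \cite{Splicing}. The second theorem has the advantage that the homotopy type of the generating space is known.

Burke and Koytcheff \cite{BK} extended the splicing operad to a colored operad $\I$, which acts on string links by infection. Their freeness theorem concerns 2-string links with no central prime factor, and the suboperad which only stacks. They posed two problems: to treat all 2-string links, and to find the homotopy types of the components of prime links. Batelier and Ducoulombier \cite{BD} solved the first with an operad of Swiss-cheese type. An operad which encodes stacking and its commutation relations cannot address the second, whatever the number of strands, because prime links remain among its generators.

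Here we combine stacking with splicing. The resulting freeness theorem holds for every number of strands, omits no string link with two or more strands, and has a generating space of known homotopy type.

\subsection{Basic definitions and remarks}
Put $I=[-1,1]$ and $B=I\x D^2$. For $c\geq 2$ fix $c$ disjoint round \emph{standard disks} in the interior of $D^2$. For $c=1$ the standard disk is $D^2$. Let $F_c$ be the complement of their interiors, so $F_1=S^1$. Taking the product with $I$ gives an embedding $i_c\colon \coprod_c B\to B$, with image $S_c$.

\begin{definition}
A \emph{fat $c$-string link} is an embedding $L\colon\coprod_c B\to B$ which agrees with $i_c$ to infinite order along each $\bd I\x D^2$. The space of those with zero framing on each strand is $\LL_c$. We write $\K=\LL_1$, and $\K_+\subset\K$ for the space of nontrivial knots.
\end{definition}

The space $\LL_c$ is equivalent to the space of ordinary pure string links \cite{BK}. Stacking makes $\pi_0\LL_c$ a monoid. Its units form the pure braid group $\PB_c$, and a factor of a braid is a braid \cite{BBK}. ``Braid'' always means pure braid.

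The boundary of the exterior $C_L$ consists of a \emph{bottom} $R_-$, a \emph{top} $R_+$, and $c+1$ annuli called \emph{sides}. Put $R=R_-\cup R_+$. In forming exteriors and diffeomorphism groups we first thin the tubes of $L$ slightly, which changes no homotopy type.

\begin{definition}\label{PrimeHyp}
A string link $L$ is \emph{prime} if it is not a braid and every factorization $L=L'\# L''$ has a braid factor. For $c\geq2$, it is \emph{hyperbolic} if the complement of the sides in $C_L$ has a complete hyperbolic metric of finite volume with totally geodesic boundary.
\end{definition}

\subsection{Main results}
Our main result is Theorem 3. It rests on two theorems of independent interest. The first describes the infection operad, and is proved as Theorem \ref{OperadThm}. The \emph{core} of an infection diagram consists of its string link, a circle for each input of color 1, and a handlebody for each input of higher color.

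\begin{T1}
Up to weak equivalence, $\I(c_1,\dots,c_n;c)$ is a covering space of the space of cores. The fiber is a product of free groups, one of rank $c_i$ for each $c_i\geq 2$.
\end{T1}

The second solves the remaining problem of \cite{BK}, for any number of strands. It is proved as Theorem \ref{ProductThm}. For $c\geq2$, remove from $C_L$ the piece of its torus decomposition which contains $\bd C_L$. What remains is a disjoint union of exteriors of nontrivial knots $K_1,\dots,K_n$, the \emph{maximal companions} of $L$.

\begin{T2}
For $c\geq 2$ and any $L\in\LL_c$, splicing gives a weak equivalence
\[
\K(K_1)\x\dots\x\K(K_n)\longrightarrow\LL_c(L).
\]
\end{T2}

Now let $\J$ be the smallest suboperad of $\I$ which is a union of path components and which contains:
\begin{itemize}
\item Budney's irreducible splicing operad, in color 1;
\item the stacking operations and the braids, in each color $c\geq2$;
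\item the cabling operations, which multiply strands and add trivial ones;
\item the splicing diagrams with output color $c\geq 2$ and prime hyperbolic core.
\end{itemize}
Definition \ref{DefJ} gives the details. Let $\X_1$ be the space of nontrivial torus knots and hyperbolic knots. For $k\geq2$, let $\X_k$ be a \emph{discrete} set containing one prime hyperbolic $k$-string link from each double coset $\PB_k\# L\#\PB_k$ of such links. The following is proved as Theorem \ref{DecompThm}.

\begin{T3}
String links are freely generated over $\J$ by $\X$. That is, for every $c\geq 2$ the action map from the free algebra,
\[
\J(\X)_c\longrightarrow\LL_c,
\]
is a weak equivalence. The only operations of arity zero in $\J$ are the braids.
\end{T3}

In color 1 the corresponding map is Budney's equivalence onto $\K_+$, which we use. Section \ref{Final} explains how the decomposition theorem of \cite{BK} is recovered.

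Several ingredients have precedents. The case $n=0$ of Theorem 2 follows from a lemma of Cho and Koda on atoroidal handlebody-knots \cite[Lemma 2.3]{CK}. Havens and Koytcheff \cite{HK} used the torus decomposition to describe spaces of closed links. Our proof of Theorem 1 borrows surgery on sphere systems from Hatcher \cite{HSpheres} and Boyd--Bregman \cite{BB}, and shrinking arguments from Budney \cite{Splicing} and Brendle--Hatcher \cite{BH}. Prime factorization of string links was studied by Blair, Burke and Koytcheff \cite{BBK} and by Tarkaev \cite{Tarkaev}. Our cut-and-paste argument for it is of the kind Kakimizu used for Seifert surfaces \cite{Kakimizu}.

\subsection{Organization of the paper}
Section \ref{Review} recalls the infection operad and the results that we quote. Sections \ref{OperadSec} and \ref{ProductSec} prove Theorems 1 and 2. Section \ref{FactorSec} factors the diagrams of Theorem 2 under stacking. Section \ref{Decomp} defines $\J$ and proves Theorem 3.

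\medskip
\textbf{Notation:}
\begin{itemize}
\item ``Equivalence'' means weak homotopy equivalence.
\item $\LL_c(L)$ and $\K(K)$ are the path components of $L$ and $K$.
\item $\Diff(M;\bd)$ is the group of diffeomorphisms fixing $\bd M$ pointwise.
\item Three-manifolds are compact and oriented. Embeddings of codimension zero, including those in infection diagrams, preserve orientation.
\end{itemize}

\section{A review of infection and splicing}\label{Review}

\subsection{The infection operad}
We follow \cite{BK}. A \emph{diagram} with input colors $c_1,\dots,c_n$ and output color $c$ consists of a fat $c$-string link $L_0$, embeddings $L_1,\dots,L_n\colon B\to B$, and a total order $\sigma$ on $\{0,\dots,n\}$ with $0$ lowest. We call $L_i$, or its image $B_i$, a \emph{puck}. Its \emph{muffler} is $H_i=L_i(I\x F_{c_i})$. Whenever $i$ is lower than $k$, one requires
\[
\overline{\im L_i\setminus L_k(S_{c_k})}\cap L_k(\Int I\x F_{c_k})=\emptyset. \tag{$\dagger$}
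\]
Two orders are identified if they agree on all pairs of pucks which meet. The quotient space is $\I(c_1,\dots,c_n;c)$. Disjointness is an open condition, so the diagrams which admit a given order form an open set.

A diagram $P$ acts on fat string links $f_1,\dots,f_n$ as follows. One applies to $L_0$ the maps $L_if_i(L_ii_{c_i})^{-1}$, extended by the identity, from lowest to highest. The structure maps of the operad use the same formula and carry the inner pucks along. For example, if the pucks of $P$ are disjoint, then the pucks of $P\circ(Q_1,\dots,Q_n)$ are the $L_iQ_{i,j}$. Stacking is given by the diagrams $[i_c,a_1\x\id,\dots,a_n\x\id]$, where the $a_i$ are little intervals.

The group $O_2$ of rotations of $\R^3$ preserving $B$ acts on $\K$ by conjugation, and on each puck of color 1 by precomposition. Let $\overline{\I}$ be the quotient of $\I$ by these actions and by permutation of the inputs. The quotient map is a principal bundle. Indeed, the product of the groups $O_2$ is compact and acts freely on the metrizable space of tuples of pucks. A nontrivial permutation preserving the images of the pucks must reverse the order of two pucks with overlapping interiors, and this is an open condition.

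Let $\mathcal{O}$ be a suboperad invariant under these actions, and let $\X$ be a collection of spaces with $O_2$ acting on $\X_1$. As in \cite{Splicing}, the \emph{free algebra} $\mathcal{O}(\X)_c$ is the quotient of
\[
\coprod_{n\geq0}\ \coprod_{c_1,\dots,c_n}\mathcal{O}(c_1,\dots,c_n;c)\x\X_{c_1}\x\dots\x\X_{c_n}
\]
by the diagonal actions. It is a bundle over $\overline{\mathcal{O}}$ with fibers $\prod_i\X_{c_i}$.

\subsection{Budney's theorem}
Let $\SP$ be the part of positive arity of Budney's irreducible splicing operad. It is a suboperad of the color 1 part of $\I$, and a union of components.\footnote{Budney also ignores the order of two pucks which meet only along flat faces. Shrinking every puck in the $I$ direction gives an equivariant homotopy inverse to the quotient map between the two conventions.} It contains $O_2$ and the stacking operations, and the link underlying each of its elements has irreducible exterior. Let $\THy=\X_1$.

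\begin{theorem}[{\cite[Theorem 5.4]{Splicing}}]\label{BudneyThm}
The action map $\SP(\THy)\to\K_+$ is an equivalence.
\end{theorem}

\subsection{Facts about 3-manifolds}
Call a connected 3-manifold \emph{simple} if it is irreducible, it has a boundary component of genus at least 2, and each incompressible torus in it is boundary-parallel. Besides the hyperbolic geometry quoted where it is needed, we use the following.

\begin{itemize}
\item[(F1)] The group $\Diff(B;\bd)$ is contractible, and the space of parametrized unknots in $\R^3$ is equivalent to its subspace of round circles \cite{Smale}. Hence a fat string link is determined up to isotopy by its exterior rel boundary, and $\LL_c(L)\simeq B\Diff(C_L;\bd)$. Also $\Diff(V;\bd)$ is contractible for a handlebody $V$. See \cite[Section 6]{BK}.

\item[(F2)] Let $M$ be irreducible with nonempty boundary. A diffeomorphism homotopic to the identity rel $\bd M$ is isotopic to it rel $\bd M$ \cite[Theorem 7.1]{Wald}. The components of $\Diff(M;\bd)$ are contractible \cite{HHaken,Ivanov}, so those of $\LL_c$ are aspherical. If $\bd M$ has components of higher genus, the group fixing only those also has contractible components. (Twists in collars of the boundary tori act faithfully on homotopy classes of arcs.)

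\item[(F3)] An irreducible 3-manifold has a minimal system of incompressible tori cutting it into atoroidal and Seifert fibered pieces, unique up to isotopy \cite[Theorem 1.9]{Notes}. Suppose that $M$ is obtained from a simple $W$ by attaching to each boundary torus an irreducible manifold bounded by incompressible tori. Then $W$ is, up to collars, the only piece with boundary of higher genus.

\item[(F4)] Disjoint exteriors $C_i\subset S^3$ of nontrivial knots lie in disjoint balls, each the union of $C_i$ with a 2-handle attached along a meridian. This is due to Schubert; see \cite[Proposition 2.1]{JSJ}.

\item[(F5)] Let $G$ be a compact connected surface. An incompressible annulus in $I\x G$ with boundary in $\bd I\x G$ is isotopic to a vertical annulus or is parallel into $\bd I\x G$. A connected incompressible surface bounded by essential circles of $\Int I\x\bd G$ is isotopic to $\{0\}\x G$ or is an annulus parallel into $I\x\bd G$. See \cite[Section 3]{Wald}.
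\end{itemize}

\section{The homotopy type of the infection operad}\label{OperadSec}

Fix the colors, with $n\geq1$, and write $\I$ for $\I(c_1,\dots,c_n;c)$.

\begin{definition}
A diagram is \emph{strict} if its pucks lie in $\Int B$ and each muffler is disjoint from $\im L_0$ and from all lower pucks. Let $\I^s$ be the space of strict diagrams.

The \emph{core} of a puck $L_i$ is its restriction to $I\x F_{c_i}$ if $c_i\geq2$, and to $\{0\}\x S^1$ if $c_i=1$. The core of a strict diagram is the embedding formed by $L_0$ and the cores of the pucks. Let $\E$ be the space of embeddings isotopic to such cores.
\end{definition}

\begin{theorem}\label{OperadThm}
The inclusion $\I^s\to\I$ is an equivalence. Each homotopy fiber of $\I^s\to\E$ is equivalent to the discrete set $\prod_{c_i\geq2}\mathbb{F}_{c_i}$, where $\mathbb{F}_k$ is the free group of rank $k$.
\end{theorem}

\subsection{Heights}
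Consider a family of diagrams over a finite complex. Choose a partition of unity $\{\chi_\sigma\}$ subordinate to the open sets on which the order $\sigma$ is valid. Define the \emph{height} of the $i$th puck by
\[
b_i=2\sum_\sigma\chi_\sigma\cdot(\text{position of $i$ in $\sigma$})\in[2,2n].
\]
If two pucks meet, the height of the higher exceeds that of the lower by at least 2. So pucks with $|b_i-b_k|<2$ are disjoint, and any ordering by height is valid.

\begin{lemma}\label{Strict}
The inclusion $\I^s\to\I$ is an equivalence.
\end{lemma}

\begin{proof}
Take a compact family with heights. Composing with unary stacking operations, we deform it until all pucks lie in $[-\frac12,\frac12]\x D^2$. By $(\dagger)$, each $H_k$ misses the interior of $\im L_0$ and the interior of each lower puck.

Replace $L_i(p)$ by $L_i((1-\eps^{b_i})p)$. Replace $L_0(t,z)$ by $L_0(t,(1-\eps\rho(t))z)$, where $\rho$ is positive on $\Int I$ and vanishes to infinite order on $\bd I$. For some constant $C$, the muffler $H_k$ moves by at most $C\eps^{b_k}$, while the new $B_i$ is at distance at least $\eps^{b_i}/C$ from the boundary of the old one. Near the pucks the latter estimate holds for $\im L_0$ too, with $b_0=1$. So the whole family is strict for all small $\eps>0$, and diagrams which were strict stay so throughout.
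\end{proof}

\subsection{Sphere systems}
Let $\D$ be the space of all tuples $(L_0,\dots,L_n)$, with pucks in $\Int B$, whose cores form an element of $\E$. There is no order and no constraint $(\dagger)$. The main point is that the forgetful map $\I^s\to\D$ is an equivalence.

A \emph{sphere system} $\Theta$ is a finite union of disjoint smooth spheres in $\Int B$. Each of them bounds a ball. We say that $\Theta$ \emph{separates} a point of $\D$ if it misses the cores of the pucks, and any two sets among these cores and $\bd B$ are separated by one of its spheres. It may meet $\im L_0$. We call $\Theta$ \emph{adapted} to the point if in addition:
\begin{itemize}
\item the mufflers miss $\Theta$, $\im L_0$, and one another;
\item each ball of $\Theta$ which contains $H_i$ contains $B_i$ in its interior.
\end{itemize}

Totally order the set of all sphere systems, and give it the discrete topology. Let $\ZZ'_p$ be the space of points of $\D$ together with pairwise disjoint separating systems $\Theta_0<\dots<\Theta_p$. Let $\ZZ_p\subset\ZZ'_p$ be the subspace where these systems are adapted. Both $\ZZ'_\bullet$ and $\ZZ_\bullet$ are semi-simplicial spaces.

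An adapted system determines a strict diagram. The smallest balls containing the various mufflers are distinct, and we take any order extending their inclusion order. Two disjoint adapted systems give the same diagram. For if one ball contains $H_i$ but not $H_k$, and another contains $H_k$ but not $H_i$, then these balls are disjoint, and so are $B_i$ and $B_k$. We obtain maps
\[
|\ZZ_\bullet|\longrightarrow\I^s\longrightarrow\D.
\]

\begin{lemma}\label{Lift}
Any map from a finite complex to $\I^s$ is homotopic to one which lifts to $|\ZZ_\bullet|$.
\end{lemma}

\begin{proof}
We shrink the pucks, the lower ones much more than the higher ones, and let each puck drag the lower ones with it.

Choose heights. After a slight initial shrinking, each $L_i$ extends over $(1+\eps)B$. The extended pucks miss all higher mufflers, and they are disjoint when $|b_i-b_k|<2$. Let $\psi_\lambda$, $0<\lambda\leq1$, be an isotopy supported in the interior of $(1+\eps)B$, with $\psi_1=\id$ and $\psi_\lambda(p)=\lambda p$ on $B$. Given numbers $\lambda_k$, put $\phi_k=L_k\psi_{\lambda_k}L_k^{-1}$, extended by the identity. At each parameter, list the pucks by increasing height and set
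\[
L_0'=\phi_n\cdots\phi_1L_0,\qquad L_i'(p)=\phi_n\cdots\phi_{i+1}L_i(\lambda_ip).
\]
Pucks of nearby heights are disjoint, so these formulas are continuous in the parameter. Since $\phi_i$ fixes $H_k$ for $i<k$, they define strict diagrams. When all $\lambda_i=1$ we have the original family.

For $\lambda_i\leq\frac13$, let $N_i$ be the image under $L_i'$ of the round ball of radius 3. Let $\theta_i(r)$ be the image of the sphere of radius $r$. For $2<r<3$ this sphere encloses the new puck. The ball $N_i$ misses all higher mufflers, and $N_i\cap N_k=\emptyset$ if $|b_i-b_k|<2$.

Let $d$ be the dimension of the complex. Fix disjoint sets $\Xi_0,\dots,\Xi_d\subset(2,3)$, each of $n$ radii. Suppose that $\lambda_l\geq\nu$ whenever $b_l\geq b_i+1$. By compactness $N_i$ has diameter at most $C(\nu)\lambda_i$. Likewise, for $b_k\geq b_i+1$, the spheres $\theta_k(r)$ with $r\in\bigcup\Xi_j$ are at mutual distance at least some $\delta(\nu)>0$.

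Working downward from $2n$, choose a continuous increasing function $\Lambda\colon[2,2n]\to(0,\frac13]$ such that $C(\nu)\Lambda(b)<\delta(\nu)$ for $\nu=\Lambda(b+1)$. Deform each $\lambda_i$ from 1 to $\Lambda(b_i)$. Now a ball $N_i$ with $i\neq k$ and $b_i\leq b_k+1$ meets at most one of the spheres $\theta_k(r)$.

Hence for each parameter, each $j$ and each $k$, there is a radius $r_k\in\Xi_j$ such that $\theta_k(r_k)$ misses all of these balls. By compactness we can make these choices with the distances to the balls uniformly bounded below. The system $\bigcup_k\theta_k(r_k)$ is adapted.

Take the barycentric subdivision of a fine triangulation. Its vertices are labeled by $0,\dots,d$, and adjacent vertices have different labels. At a vertex $v$ with label $j$, choose a system $\Theta_v$ as above, using $\Xi_j$. If the triangulation is fine enough, $\Theta_v$ is adapted over the closed star of $v$ and is disjoint from the systems at adjacent vertices. Barycentric coordinates now give the lift.
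\end{proof}

\begin{lemma}\label{Surgery}
The map $|\ZZ_\bullet|\to\D$ is an equivalence.
\end{lemma}

\begin{proof}
First we show that $\ZZ_p\to\ZZ_p'$ is an equivalence. Given a connected compact family in $\ZZ_p'$, shrink the pucks of color 1 in the $I$ direction until the mufflers miss the spheres, $\im L_0$, and one another. Then compose each $L_i$ with an isotopy which compresses $\Int B$ into the smallest ball containing $H_i$, keeping that muffler fixed. These deformations preserve $\ZZ_p$ and end in it.

The map $|\ZZ'_\bullet|\to\D$ is a Serre microfibration, because $\ZZ'_\bullet$ is levelwise open in the product of $\D$ with a semi-simplicial set \cite[Section 2]{GRW}. A microfibration with weakly contractible fibers is an equivalence \cite[Lemma 2.2]{Weiss}. The fiber here is the simplicial complex of separating systems, with disjoint systems spanning simplices. It is nonempty by Lemma \ref{Lift} and isotopy extension.

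Given a finite subcomplex, choose a separating system $\Theta$ transverse to all its vertices $\Theta_v$. Choose a generic base point on each sphere of $\Theta$. Each circle of each $\Theta\cap\Theta_v$ bounds a disk in $\Theta$ missing the base point. Take such a disk $\Delta$ of least area, say with boundary on $\Theta_v$. Its interior misses $\Theta_v$ and all systems adjacent to $\Theta_v$.

Push $\Theta_v$ off itself toward $\Delta$, and surger it along $\Delta$. The new system still separates, since the surgered sphere is the sum of the two new ones mod 2. It is disjoint from $\Theta_v$ and from the neighbors of $\Theta_v$ in the subcomplex. So substituting it for $\Theta_v$ changes the inclusion of the subcomplex by a homotopy, and it lowers the total number of circles. Eventually all vertices are disjoint from $\Theta$, and we can cone off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OperadThm}]
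By Lemmas \ref{Lift} and \ref{Surgery}, the map $\I^s\to\D$ is an equivalence. The map $\D\to\E$ is a fibration. Its fiber is the product over $i$ of the spaces of pucks with a given core. We identify the target $\Int B$ with $\R^3=S^3\setminus\{\infty\}$.

If $c_i=1$, the space of pucks and the space of their cores are compatibly equivalent to $SO_3$, by (F1). So this factor is contractible.

If $c_i=k\geq2$, let $V\subset S^3$ be the handlebody complementary to $I\x F_k$, and let $B'\subset V$ be the ball complementary to $B$. By (F1), the space of pucks is equivalent to the space of $g\in\Diff^+(S^3)$ with $g^{-1}(\infty)\in\Int B'$. The space of their cores is equivalent to the space of $g$ with $g^{-1}(\infty)\in\Int V$. So this factor is the homotopy fiber of $B'\to V$, which is $\Omega V\simeq\mathbb{F}_k$.
\end{proof}

For a strict diagram $P$, let $W_P$ be the exterior of its core, and let $U$ be the union of the core circles. Let $\Gamma_P\subset\Diff(B;\bd)$ be the group of diffeomorphisms which fix $L_0$, preserve $U$, and permute the parametrized mufflers of color at least 2. By isotopy extension, a loop in $\overline{\I}$ based at $P$ has a \emph{monodromy} in $\pi_0\Gamma_P$.

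\begin{corollary}\label{Monodromy}
\begin{itemize}
\item[(A)] The monodromy map $\pi_1(\overline{\I},P)\to\pi_0\Gamma_P$ is injective.
\item[(B)] If all inputs have color 1, it is bijective, and the component of $P$ in $\overline{\I}$ is determined by the isotopy class of $(L_0,U)$.
\item[(C)] If $c\geq2$ and $W_P$ is irreducible, then the component of $P$ in $\overline{\I}$ is aspherical.
\end{itemize}
\end{corollary}

\begin{proof}
The core map is equivariant, and $O_2\simeq\Diff(S^1)$. So by (F1) the relevant component of the quotient of $\E$ is equivalent to $\Diff(B;\bd)/\Gamma_P\simeq B\Gamma_P$. Theorem \ref{OperadThm} gives (A) and (B). By uniqueness of tubular neighborhoods, the identity component of $\Gamma_P$ is equivalent to that of the group of diffeomorphisms of $W_P$ fixing the boundary of higher genus. So (C) follows from (F2).
\end{proof}

\section{The components of the space of string links}\label{ProductSec}

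\begin{definition}
A \emph{pattern} with $c$ strands is a pair $P=(L_0,U)$, where $L_0\in\LL_c$, and $U$ is an unordered, unoriented link disjoint from $L_0$ which is a trivial link in $B$. Let $n(P)\geq0$ be the number of components of $U$, and let $W_P$ be the exterior of $L_0\cup U$. The pattern is \emph{simple} if $W_P$ is simple.
\end{definition}

Every pattern is the core of a strict diagram with pairwise disjoint pucks of color 1, which we also call $P$. The exterior of $P\cdot(K_1,\dots,K_n)$ is $W_P\cup\bigcup_i C_{K_i}$. The meridian and longitude of $K_i$ are glued to the longitude and meridian of the $i$th component of $U$.

\begin{lemma}\label{Rigid}
Let $W$ be simple, and let $S$ be the union of its boundary components of genus at least 2. Let $h$ be a diffeomorphism of $W$ such that $h|S$ has finite order and is the identity on some component. Then $h|S=\id$, and $h$ is isotopic to the identity rel $S$.
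\end{lemma}

\begin{proof}
By Thurston's hyperbolization theorem, the complement of the boundary tori in $W$ is $(\mathbb{H}^3\cup\Omega)/\Pi$ for a geometrically finite Kleinian group $\Pi$, with $\Omega/\Pi=S$. By Ahlfors--Bers theory we may prescribe the conformal structure on $S$. See \cite[Chapter 7]{CM} for both statements. Choose the structure to be $h$-invariant.

Lift $h$ to a map $\tilde h$ which is the identity on one component of $\Omega$. Then $\tilde h|\Omega$ is conformal and induces an automorphism of $\Pi$. By Marden's isomorphism theorem \cite[Theorem 8.1]{Marden}, such a map is the restriction of a M\"obius transformation. So $\tilde h|\Omega=\id$. Hence $h|S=\id$, and $\tilde h$ commutes with $\Pi$.

Each plane covering a boundary torus is determined by its stabilizer, a maximal parabolic subgroup. So $\tilde h$ preserves each such plane and commutes with its translations. After an isotopy of $h$ in collars of the tori, $\tilde h$ is therefore the identity on the whole boundary of the universal cover. That cover is contractible, so $h$ is homotopic to the identity rel $\bd W$. Now apply (F2).
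\end{proof}

\begin{theorem}\label{ProductThm}
Let $c\geq2$. For each isotopy class of simple patterns with $c$ strands, choose a strict diagram $P$ with disjoint pucks. Then the action map
\[
\coprod_P\K_+^{\,n(P)}\longrightarrow\LL_c
\]
is an equivalence.
\end{theorem}

\begin{proof}
\emph{Surjectivity on $\pi_0$.} The exterior $C_L$ is irreducible. The piece $W$ of its torus decomposition containing $\bd C_L$ is not Seifert fibered, so it is simple. The components $C_i$ of the rest lie in $S^3$, and each is bounded by one incompressible torus. So they are exteriors of nontrivial knots.

Enclose them in disjoint balls by (F4). An isotopy of $S^3$ fixed on the $C_i$ moves these balls into $\Int B$. Replace each $C_i$ by a solid torus whose meridian is the longitude of $C_i$. Each ball remains a ball, and the solid torus is unknotted in it. Linking numbers do not change. Thus $W$ is the exterior of a simple pattern, which we identify with one of the chosen $P$. By (F1), $L$ is isotopic to $P\cdot(K_1,\dots,K_n)$, where the $K_i$ are the knots with exteriors $C_i$, suitably ordered and oriented.

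\emph{Injectivity on $\pi_0$.} An isotopy from $P\cdot(K_i)$ to $P'\cdot(K'_i)$ gives a diffeomorphism $h$ of exteriors rel boundary. By (F3) we may assume that $h(W_P)=W_{P'}$. Since $h$ preserves longitudes of knot exteriors, it takes meridians of $U$ to meridians of $U'$. So the patterns are isotopic by (F1), and $P=P'$. By Lemma \ref{Rigid} we may assume that $h|W_P=\id$. Then $C_{K_i}\cong C_{K_i'}$ rel boundary for each $i$, so $K_i$ and $K_i'$ are isotopic.

\emph{Fundamental groups.} All components are aspherical. An ambient isotopy covering a loop of knots can be transplanted into a puck. So on $\pi_1$ our map is extension by the identity,
\[
\prod_i\pi_0\Diff(C_{K_i};\bd)\longrightarrow\pi_0\Diff(C_L;\bd).
\]
It is surjective by (F3) and Lemma \ref{Rigid}. Suppose that $(h_i)$ is in its kernel. Join a base point on $\bd C_L$ to $\bd C_{K_i}$ by a path in $W_P$. Since $\pi_1C_{K_i}$ injects into $\pi_1C_L$, the map $h_i$ induces the identity on $\pi_1C_{K_i}$. As $C_{K_i}$ is aspherical with connected boundary, $h_i$ is homotopic to the identity rel boundary. By (F2) it is isotopic to the identity.
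\end{proof}

\section{Factoring simple patterns}\label{FactorSec}

In this section $c\geq2$, patterns are taken up to isotopy, and stacking is written as juxtaposition. A braid is regarded as a pattern with $U=\emptyset$. Prime and hyperbolic patterns are defined as in Definition \ref{PrimeHyp}, with the boundary tori removed along with the sides. Let $\mu$ be the 1-strand pattern consisting of the unknot and a meridian.

\subsection{Cabling}
For $1\leq k\leq c$, let $E(k,c)$ be the space of embeddings $e\colon D^2\to\Int D^2$ such that:
\begin{itemize}
\item the \emph{support} $e(F_k)$ lies in $\Int F_c$;
\item each of the $k$ holes of the support contains a standard disk;
\item the least index of a standard disk in the $j$th hole increases with $j$.
\end{itemize}
The component of $e$ is determined by the isotopy class of $e|F_k$. The \emph{cabling operation} $e_*$ is the diagram $[i_c,\id\x e]\in\I(k;c)$. It also acts on patterns. The pattern $e_*Q$ is a braid exactly when $Q$ is, as one sees by deleting strands.

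A fat braid $\beta$ is traced out by an isotopy $\phi_s$ of $D^2$ rel boundary, with $\phi_1$ fixing the standard disks. Put $\beta e=\phi_1^{-1}e$. This defines an action of $\PB_c$ on $\pi_0E(k,c)$.

\begin{lemma}\label{Relations}
The following identities hold in the operad $\pi_0\I$, and hence for patterns.
\begin{itemize}
\item[(R1)] $e_*e'_*x=(ee')_*x$ and $e_*(xy)=(e_*x)(e_*y)$. Also $e_*x=x$ for $e\in E(c,c)$ close to the identity.
\item[(R2)] $\beta\,(e_*x)=((\beta e)_*x)\,\beta$.
\item[(R3)] $(e_*x)(e'_*y)=(e'_*y)(e_*x)$ if $e$ and $e'$ have disjoint supports.
\end{itemize}
\end{lemma}

\begin{proof}
(R1) is immediate. For (R2), apply $(t,z)\mapsto(t,\phi_{\chi(t)}(z))$ to the diagram $[i_c,\frac12\x\beta e]$. Here $\chi$ increases from 0 to 1, and we move the interval on which it increases from one side of the puck to the other. For (R3), either the disks $e(D^2)$ and $e'(D^2)$ are disjoint, or one lies in a hole of the other. Make the inner puck the lower one, and slide the two intervals past each other. Then $(\dagger)$ holds throughout.
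\end{proof}

\subsection{Levels and product annuli}
A \emph{level} of a pattern is a properly embedded disk with boundary $\{t\}\x S^1$ which misses $U$ and crosses each strand once. It is incompressible in $W_P$. It gives a factorization $P=P'P''$, well defined up to replacing the factors by $P'\alpha$ and $\alpha^{-1}P''$ for a braid $\alpha$. Factors of a simple pattern are simple.

The \emph{strand set} of a circle in a level is the set of strands which it encloses. It is determined by linking numbers. A \emph{product annulus} is a properly embedded annulus in $W_P$ which joins an essential circle in $R_-$ to one in $R_+$. Peripheral circles count as essential.

\begin{lemma}\label{Torus}
Let $P$ be simple, and let $T\subset W_P$ be a torus containing a circle $\gamma$ which links some strand once. Then $T$ bounds a solid torus which misses $L_0$, has $\gamma$ as a longitude, and meets $U$ in its core or not at all.
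\end{lemma}

\begin{proof}
The torus lies in no ball of $W_P$. So it is boundary-parallel or bounds a solid torus in $W_P$. The winding number of $\gamma$ in the resulting solid torus divides 1.
\end{proof}

\begin{lemma}\label{Slabs}
Let disjoint product annuli cut $W_P$ into \emph{slabs} $X_0,\dots,X_m$. Let $e_j$ parametrize the bottom of $X_j$, slightly shrunk, or its core circle if it is an annulus. Then
\[
P=(e_{0*}P_0)\cdots(e_{m*}P_m)\,\beta,
\]
where $P_j$ has exterior $X_j$, the first $m+1$ factors commute, and $\beta$ is a braid. A level running over the slabs with $j\in J$ and under the others cuts off $\prod_{j\in J}e_{j*}P_j$. If $P$ is simple, then each $P_j$ is simple, or has one strand and is trivial or $\mu$.
\end{lemma}

\begin{proof}
Each annulus bounds a possibly knotted tube in $B$. These tubes are nested in the same way as their bottoms, and as their tops. So $X_j$ is obtained from a tube, or from $B$, by removing smaller tubes and some components of $U$. It is thus the exterior of a pattern $P_j$ with bottom parametrized by $e_j$.

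After product collars are absorbed, the exterior of $\prod_je_{j*}P_j$ is the union of the same slabs along the same annuli, and the stated levels correspond. The resulting diffeomorphism to $W_P$ respects the bottom, the sides, and the meridians of $U$. Its restriction to the top gives $\beta$. The last claim follows from incompressibility of the annuli and Lemma \ref{Torus}.
\end{proof}

\begin{lemma}\label{TwoLevels}
Let $D$ and $D'$ be levels of a simple pattern $P$. Then there are a factorization
\[
P=P_-\Big(\prod_je_{j*}P_j\Big)P_+
\]
and a set $J$ of indices such that $D$ cuts off $P_-\prod_{j\in J}e_{j*}P_j$ and $D'$ cuts off $P_-\prod_{j\notin J}e_{j*}P_j$. The $e_j$ have disjoint supports, and the $P_j$ are as in Lemma \ref{Slabs}.
\end{lemma}

\begin{proof}
Isotope the levels to be transverse, with disjoint boundaries, and to meet in the fewest possible circles, all in $W_P$. Each circle has the same strand set in $D$ and in $D'$. This set is nonempty, by irreducibility and an innermost disk argument.

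We claim that the circles are nested in the same way in $D$ and in $D'$. For circles with different strand sets, nesting is inclusion of strand sets. So consider the $m\geq2$ circles with a given strand set. They lie in annuli $A\subset D$ and $A'\subset D'$ which meet no strand and no other circle.

A regular neighborhood of $A\cup A'$ is $Y\x S^1$, where $Y$ is a thickening of two arcs that cross $m$ times. The surface $Y$ is planar, because tori in $B$ separate. One complementary region of $Y\x S^1$ contains $\bd B$, the strands, and the rest of $D\cup D'$. By Lemma \ref{Torus}, the other regions are solid tori with the $S^1$ fiber as a longitude. By the same lemma applied to the outer torus, at most one of them meets $U$.

Capping off $Y$, we see two arcs in a disk with at most one puncture. An unpunctured bigon would let us remove two circles. So the arcs are in minimal position, and $m=2$.

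Call the circles $\gamma$ and $\gamma'$. Suppose that $\gamma$ is the inner one in $D$ and the outer one in $D'$. Let $Z$ be the mod 2 cycle formed by the disks that $\gamma$ bounds in $D$ and $D'$. The part of $D$ outside $\gamma$ crosses $Z$ exactly along $\gamma'$. The part of $D'$ outside $\gamma$ misses $Z$. Near $\gamma$ these two parts lie on the same side of $Z$. Going out to $\bd B$ along one and returning along the other gives a loop which crosses $Z$ once. This is impossible, and the claim follows.

The pieces of $D$ and $D'$ cut along the circles are therefore paired, with paired pieces bounded by the same circles. In each pair, exactly one piece lies below the other level. This is clear for the outermost pair, and both pieces change sides on crossing a circle. Thus the lower pieces form a level and the upper pieces form a level.

Push these two levels apart. Between them, each circle gives a product annulus. The level $D$ runs over some of the resulting slabs and under the rest, and $D'$ does the opposite. Apply Lemma \ref{Slabs}.
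\end{proof}

\subsection{Letters}
For $k\geq2$, choose a set $\A_k$ of representatives for the prime hyperbolic patterns with $k$ strands, modulo multiplication by braids on both sides. Choose it so that $\X_k=\{Q\in\A_k: n(Q)=0\}$. Put $\A_1=\{\mu\}$.

A \emph{letter} is a pair $x=(e,Q)$ with $e\in\pi_0E(k,c)$ and $Q\in\A_k$. It stands for the pattern $e_*Q$. If $k=1$ we call it a \emph{circle letter}. Its exterior is
\[
W_x=X\cup(I\x G),
\]
where $X\cong W_Q$ and $G$ is the complement in $F_c$ of an open regular neighborhood of the support. Each component of $I\x G$ meets $X$ in one side of $X$, and contains a side of $W_x$.

\begin{lemma}\label{Primes}
Every simple prime pattern is a letter followed by a braid.
\end{lemma}

\begin{proof}
Suppose that $P=(e_*Q)\beta$ with $Q$ having fewer strands. Then $Q$ is prime, and it is simple or $\mu$. We finish by induction on $c$, using (R1). So assume that $P$ has no such form.

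A product annulus gives two factors in Lemma \ref{Slabs}, with $c+1$ strands in total. One is a braid, so the other has $c$ strands. The first is then the trivial 1-strand pattern, and the annulus is parallel to a side.

Next take an incompressible annulus with both boundary circles in $R_-$, or both in $R_+$. They have the same strand set, so they cobound an annulus in $R$. Apply Lemma \ref{Torus} to the union of the two annuli. If the solid torus met $U$, a circle letter would split off from $P$, which our assumption and primeness exclude. So the annulus is parallel into $R$.

It follows that the double of $W_P$ along $R$ is irreducible and has only boundary-parallel incompressible tori. If it were Seifert fibered, $R$ would be horizontal and $P$ would be a braid. So the double is hyperbolic \cite{Thurston}, and by Mostow--Prasad rigidity $R$ may be taken totally geodesic. Hence $P=\beta Q\beta'$ with $Q\in\A_c$. Now use (R1) and (R2).
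\end{proof}

\begin{lemma}\label{Letters}
Let $x=(e,Q)$ be a letter.
\begin{itemize}
\item[(A)] The pattern $e_*Q$ is simple and prime.
\item[(B)] The two boundary circles of a product annulus in $W_x$ are isotopic in $F_c$ to one circle disjoint from the support.
\item[(C)] There is an incompressible annulus in $W_x$ with boundary in $R_-$, not parallel into $R_-$, exactly when $x$ is a circle letter. Its boundary circles are then isotopic to the support. The same holds for $R_+$.
\item[(D)] If $x'$ is a letter, $\beta$ is a braid, and $x\beta=x'$ as patterns, then $x=x'$ as letters and $\beta=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) Irreducibility is clear. Put an incompressible torus or a level in minimal position with respect to the sides of $X$, and apply (F5) to its pieces in $I\x G$. A torus has no such pieces, so it lies in $X$ and is boundary-parallel. A level meets each side of $W_x$ once, so it has exactly one horizontal piece in each component of $I\x G$. The rest of it is a level of $Q$, which is prime.

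(B) and (C). Let $k\geq2$. Since $Q$ is hyperbolic, each incompressible annulus in $X$ whose boundary circles lie in its top, bottom or sides is boundary-parallel. Likewise each rectangle with two opposite edges crossing the sides, and the others in the top and bottom, is parallel into a side.

Take disjoint incompressible annuli in $W_x$ with boundary in $R$, none parallel into $R$. Put them in minimal position with respect to the sides of $X$. Incompressibility and irreducibility rule out trivial circles and arcs of intersection. So their pieces in $X$ are annuli and rectangles as above, and an outermost piece can be pushed out of $X$. Thus the annuli can be isotoped into $I\x G$, where by (F5) they are vertical. This proves both claims for $k\geq 2$.

For a circle letter, fill in $U$ and apply (F5) to $I\x F_c$. A product annulus becomes vertical, and it misses a curve homotopic to the support. This gives (B). An annulus as in (C) cuts off a solid torus which must contain $U$, so its boundary circles are isotopic to the support. Such an annulus clearly exists.

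(D) There is a diffeomorphism $h\colon W_x\to W_{x'}$ which is the identity on $R_-$ and preserves the top, the sides, and the meridians of $U$. If either letter is a circle letter, then (C) gives $x=x'$.

Otherwise write $x'=(e',Q')$ and $W_{x'}=X'\cup(I\x G')$. As above, isotope $h$ so that it takes the sides of $X$ to vertical annuli in $I\x G'$. The slab $h(X)$ is not a product, so it contains $X'$. The sides of $X'$ are then parallel to those of $h(X)$, and we may assume that $h(X)=X'$. The numbering of the holes is preserved, since it is determined by strand sets. So $Q$ and $Q'$ differ by braids on the two sides, and $Q=Q'$.

By Mostow--Prasad rigidity, the induced self-map of $(W_Q,R)$ is homotopic to an isometry. On the bottom this is a conformal automorphism of a sphere which fixes $k+1\geq3$ punctures, so it is the identity. Hence $e$ and $e'$ are isotopic, and $x=x'$.

Finally, forget $U$ in the equation $x\beta=x$. The Artin representations are homomorphisms from $\pi_0\LL_c$ to the automorphism groups of the nilpotent quotients of $\mathbb{F}_c$, and together they are injective on $\PB_c$ \cite{HL}. So $\beta=1$.
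\end{proof}

\subsection{Unique factorization}
Two letters are \emph{independent} if their supports can be isotoped to be disjoint. Take the monoid of words in the letters, modulo commuting independent letters. Let $\M_c$ be its semidirect product with $\PB_c$. By Lemma \ref{Relations}, each element $w\beta\in\M_c$ determines a pattern. Call $w\beta$ \emph{reduced} if $w$ has no subword $xux$ in which $x$ is a circle letter independent of every letter of $u$.

\begin{proposition}\label{Factor}
The reduced elements of $\M_c$ correspond bijectively to the simple patterns with $c$ strands.
\end{proposition}

\begin{proof}
\emph{An element is reduced exactly when its pattern is simple.} If it is not reduced, we can make two equal circle letters adjacent. A torus around the two parallel components of $U$ then contradicts Lemma \ref{Torus}.

Conversely, the exterior of $x_1\cdots x_r\beta$ is irreducible. Suppose that it contains an incompressible torus $T$ which is not boundary-parallel. Put $T$ in minimal position with respect to the levels between the letters. It meets them, by Lemma \ref{Letters}(A). The circles of intersection are parallel on $T$, so they have the same strand set, and those in one level are parallel in that level.

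Let $x_p$ and $x_q$ be the first and last letters that $T$ enters. By Lemma \ref{Letters}(C), both are circle letters. Since $T$ is connected, it contains a product annulus in each letter between them. By Lemma \ref{Letters}(B), $x_p=x_q$, and this letter is independent of those between. So the word is not reduced.

\emph{Existence.} By Haken finiteness, a simple pattern $P$ has a greatest number $\ell(P)$ of non-braid factors. A longest factorization has prime factors. Apply Lemma \ref{Primes} and (R2).

\emph{Uniqueness.} We use induction on $\ell(P)$. Suppose that $x_1\cdots x_r\beta$ and $y_1\cdots y_s\beta'$ both represent $P$. If $r\leq1$ or $s\leq1$, they are equal by Lemma \ref{Letters}(A) and (D), since factors of braids are braids.

Otherwise apply Lemma \ref{TwoLevels} to the levels which follow $x_1$ and $y_1$. Choose elements $\xi_\pm\in\M_c$ representing $P_\pm$. Express each $P_j$ by letters and a braid, and apply $e_{j*}$ to get $\xi_j\in\M_c$. The letters of $\xi_j$ are supported in the support of $e_j$, and so is the mapping class of its braid. Hence the $\xi_j$ commute in $\M_c$.

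The patterns $x_1$ and $x_2\cdots x_r\beta$ have smaller $\ell$ than $P$. So for some braid $\alpha$, the inductive hypothesis gives
\[
x_1=\xi_-\Big(\prod_{j\in J}\xi_j\Big)\alpha,\qquad x_2\cdots x_r\beta=\alpha^{-1}\Big(\prod_{j\notin J}\xi_j\Big)\xi_+
\]
in $\M_c$. Thus $x_1\cdots x_r\beta=\xi_-(\prod_j\xi_j)\xi_+$. In the same way $y_1\cdots y_s\beta'$ equals this element.
\end{proof}

\section{Decomposing the spaces of string links}\label{Decomp}

\subsection{A suboperad of the infection operad}

\begin{definition}\label{DefJ}
Let $\J\subset\I$ be the union of the path components which contain composites of the following, with inputs in any order:
\begin{itemize}
\item the elements of $\SP$;
\item for $c\geq2$, the stacking operations, and the braids in $\LL_c\subset\I(\emptyset;c)$;
\item for $c\geq2$ and $e\in E(k,c)$, the cabling operation $e_*$;
\item for $c\geq2$, the strict diagrams in $\I(1,\dots,1;c)$ with at least one input whose core is a prime hyperbolic pattern.
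\end{itemize}
\end{definition}

This is a suboperad, and its action preserves zero framings. Its operations with output color 1 are exactly those of $\SP$. In particular none of those has arity zero, so the only operations of arity zero in $\J$ are braids.

For each reduced $m\in\M_c$ fix an expression $x_1\cdots x_r\beta$. We assign a strict diagram to each letter $(e,Q)$. If $Q=\mu$ or $n(Q)=0$, it is $[i_c,\frac12\x e]$, which lies in the component of $e_*$. Otherwise it is $e_*\circ Q$, where $Q$ is realized with disjoint pucks. Stack these diagrams and $\beta$. The result is a strict diagram $P^\circ_m\in\J$ with disjoint pucks.

This diagram has an input of color $k\geq2$ for each letter with $Q\in\X_k$. Inserting these generators gives a diagram $P_m$ whose core is the pattern of $m$. The exterior $W_m^\circ$ of $P_m^\circ$ is obtained from the exterior $W_m$ of $P_m$ by hollowing out the slab $X$ of each such letter, leaving a collar $\bd X\x[0,1]$.

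\begin{lemma}\label{Hollow}
The manifold $W_m^\circ$ is simple.
\end{lemma}

\begin{proof}
Cut it along the levels between letters, and then along the sides of the slabs. These surfaces are incompressible. The pieces are exteriors $W_Q$, products $I\x G$, and collars $\bd X\x[0,1]$. So $W_m^\circ$ is irreducible, and an incompressible torus which can be isotoped off the cutting surfaces is boundary-parallel.

Any other incompressible torus $T$ contains a circle which links some strand once. By Proposition \ref{Factor}, Lemma \ref{Torus} applies to $T$ in $W_m$. The solid torus it provides cannot contain a removed copy of $X$, since the linking vectors of curves in $X$ span a group of rank at least 2. So $T$ is boundary-parallel in $W_m^\circ$.
\end{proof}

\subsection{A decomposition theorem}

\begin{theorem}\label{DecompThm}
For every $c\geq2$, the action map $\J(\X)_c\to\LL_c$ is an equivalence.
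\end{theorem}

\begin{proof}
Insert elements of $\SP(\THy)$ into the inputs of $P_m^\circ$ of color 1, and the prescribed generators into its other inputs. This gives maps
\[
\Y:=\coprod_{m\text{ reduced}}\SP(\THy)^{\,n(P_m)}\xrightarrow{\ s\ }\J(\X)_c\longrightarrow\LL_c.
\]
The composite is an equivalence, by Theorem \ref{BudneyThm}, Theorem \ref{ProductThm} and Proposition \ref{Factor}. So $\Y$ has aspherical components, and $s$ is injective on $\pi_0$ and $\pi_1$. It remains to show that $s$ is surjective on $\pi_0$ and $\pi_1$, and that its target has aspherical components.

\emph{Surjectivity on $\pi_0$.} Consider the classes in $\pi_0\J(\X)_c$ of the form
\[
(e_{1*}z_1)\cdots(e_{r*}z_r)\,\beta.
\]
Here each $z_j$ lies in $\SP(\THy)$, or is a generator in some $\X_k$ with $k\geq 2$, or is an element of some $\A_k$ with $k\geq 2$ applied to elements of $\SP(\THy)$.

These classes include the braids and the generators of color $c$. By (R1) and (R2) they are closed under stacking and cabling. By Corollary \ref{Monodromy}(B), any diagram of the last type in Definition \ref{DefJ} lies in the same component of $\overline{\I}$ as some $\beta Q\beta'$ with $Q\in\A_c$. So its values are of the above form as well. Hence every class has this form.

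If the corresponding word is not reduced, (R3) brings two equal circle letters together. Then (R1) merges them, because $\SP$ contains stacking. So we may assume that the word is reduced, and by (R3) that it is the chosen expression. The class then lies in the image of $s$.

\emph{Asphericity.} By Lemma \ref{Strict}, each component of $\Y$ has a point whose image lies over a strict diagram
\[
P=P_m^\circ\circ(Q_1,\dots,Q_n),
\]
with strict $Q_j\in\SP$ inserted into the inputs of color 1. Then $W_P$ is the union of $W_m^\circ$ and the irreducible manifolds $W_{Q_j}$ along incompressible tori. So $W_P$ is irreducible, and the component of $P$ in $\overline{\J}$ is aspherical by Corollary \ref{Monodromy}(C). The fibers of $\J(\X)_c\to\overline{\J}$ also have aspherical components. Hence so does $\J(\X)_c$.

\emph{Surjectivity on $\pi_1$.} Consider the maps
\[
\prod_j\pi_1(\overline{\SP},Q_j)\longrightarrow\pi_1(\overline{\J},P)\longrightarrow\pi_0\Gamma_P.
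\]
We claim that the composite is onto. After an isotopy, an element $h\in\Gamma_P$ restricts to a diffeomorphism of $W_P$. This is the identity on the outer boundary, and it has finite order on the boundaries of the mufflers of higher color. By Lemma \ref{Hollow} and (F3) we may assume that $h$ preserves $W_m^\circ$. By Lemma \ref{Rigid} we may assume that it is the identity there.

Now $h$ is a product of elements $h_j\in\Gamma_{Q_j}$, transplanted into the disjoint pucks of $P_m^\circ$. By Corollary \ref{Monodromy}(B), each $h_j$ is the monodromy of a loop in $\overline{\SP}$. This proves the claim.

The second map is injective by Corollary \ref{Monodromy}(A), so the first map is surjective. Finally, $s$ is a map of bundles over $\prod_j\overline{\SP}\to\overline{\J}$. On fibers it is the identity on the factors $\THy$, and it selects one point in each discrete factor $\X_k$. By homotopy lifting, $s$ is surjective on $\pi_1$.
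\end{proof}

\subsection{Final remarks and future directions}\label{Final}
Take $c=2$. The space $E(2,2)$ is connected. There are three circle letters, each independent of all letters, and $\PB_2=\Z$ acts trivially. So stacking gives an equivalence
\[
\LL_2\simeq\Z\x\K^3\x\coprod_{r\geq0}\mathcal{N}^{\,r},\qquad\text{where}\quad\mathcal{N}=\coprod_{Q\in\A_2}\K_+^{\,n(Q)}.
\]
Choose the elements of $\A_2$ to have linking number zero. Then $\mathcal{N}$ is equivalent to the space of non-central prime 2-string links of linking number zero. The last factor is the decomposition of \cite[Theorem 2]{BK}, and the whole product agrees with \cite{BD}. The formula for $\mathcal{N}$ identifies the generating space which those theorems leave undetermined.

Theorem 2 also has a converse.

\begin{proposition}
For each $c\geq2$, the homotopy types of the components of $\LL_c$ are exactly the finite products of components of $\K$.
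\end{proposition}

\begin{proof}
By Theorem \ref{ProductThm} it suffices to find simple patterns with any given value of $n(P)$. Start with the 2-strand circle letter surrounding both strands. Apply a diffeomorphism of the ball which fixes the ends of one strand and exchanges the ends of the other. The new pattern is simple. Its circle has linking numbers $\pm(1,-1)$ with the strands, so it does not come from a circle letter. By Proposition \ref{Factor}, some $Q\in\A_2$ has $n(Q)=1$. For any $e\in E(2,c)$, all powers of the letter $(e,Q)$ are reduced.
\end{proof}

Some suboperad is needed in Theorem 3, since $\I$ itself contains every string link as an operation of arity zero. We have not tried to decompose the prime hyperbolic string links by infections outside $\J$. Their components are contractible by Theorem 2, so this is a question about isotopy classes only. Two further problems are left open:
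\begin{itemize}
\item[(1)] to describe the sets $\A_k$ of prime hyperbolic patterns;
\item[(2)] to extend Theorem 3 to string links in a thickened surface.
\end{itemize}

\end{document}
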